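# A single route from the Townes soliton to the droplet in non-miscible 2D Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite number $N_2$ of bosons in an infinite two-dimensional condensate with which they do not mix. We classify the nodeless localized solutions of the two coupled Gross–Pitaevskii equations, for any masses and any non-miscible repulsive couplings. There is none up to the Townes number $N_{\rm T}$, and exactly one for each $N_2>N_{\rm T}$. This solution is the ground state and has no zero mode apart from its symmetries. It depends analytically on $N_2$, and its chemical potential is strictly decreasing. The passage from the soliton to the droplet therefore never involves a jump or a second nodeless branch. The proof rests on a hidden convexity of the energy, for which two is the borderline dimension.

---

A small amount of one Bose gas can bind itself inside a bath of another, because the bath mediates an attraction. In two dimensions this mechanism has been used to prepare a Townes soliton [1]. Bakkali-Hassani and Dalibard [2] described the resulting equilibrium. A localized wave packet appears when $N_2$ exceeds a threshold $N_{\rm T}$. It has the Townes shape just above threshold and turns into a droplet at large $N_2$.

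The support for this picture in [2], and in the more detailed study [3], consists of expansions in limiting regimes and numerical solutions for selected couplings. Related numerical and variational work on self-trapped impurities can be found in [4,5]. These methods find one solution but cannot exclude others. The energy is not convex in the fields, so a weakly depleted soliton could a priori coexist with a strongly depleted bubble. The evolution with $N_2$ would then contain a first-order transition.

Here we prove that this never happens. We work with the full two-component equations, with no small parameter, and show that all nodeless states lie on one analytic branch of ground states. The value of the threshold and the two limiting shapes are those predicted in [2,3]. The new results are the uniqueness, the absence of soft modes and the monotonicity of the chemical potential along the whole branch. Our main tool is the height function that Delgadino, Yan and Yao introduced for aggregation–diffusion equations [6].

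In §1 we state the result and derive the general properties of stationary states, including an exact expression for their energy. In §2 we exhibit the convexity, prove uniqueness and compare with earlier work. In §3 we follow the branch as $N_2$ varies. We conclude in §4.

## 1. Stationary states of the mixture

### 1.1. Coupled Gross–Pitaevskii equations

We set $\hbar=1$ and $n_j=|\phi_j|^2$. Measured from the uniform bath of density $n_\infty$, the energy is

$$
E=\int\Big[\frac{|\nabla\phi_1|^2}{2m_1}+\frac{|\nabla\phi_2|^2}{2m_2}+\frac{g_{11}}2(n_1-n_\infty)^2+g_{12}(n_1-n_\infty)n_2+\frac{g_{22}}2n_2^2\Big]{\rm d}^2r .
$$

It is defined for complex fields such that $\nabla\phi_1$, $n_1-n_\infty$, $\phi_2$ and $\nabla\phi_2$ are square integrable. Only $N_2=\int n_2$ is constrained. We assume throughout that

$$
g_{11}>0,\qquad g_{22}\ge0,\qquad g_{12}>\sqrt{g_{11}g_{22}} .
$$

The chemical potentials are $\mu_1=g_{11}n_\infty$ and $\mu_2$.

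We measure lengths in units of $(2m_1\mu_1)^{-1/2}$ and write $\phi_1=\sqrt{n_\infty}\,u$ and $\phi_2=\sqrt{n_\infty g_{11}/g_{12}}\,v$. With $w=1-|u|^2$ and $n=|v|^2$, the stationary equations become

$$
\nabla^2u=(n-w)\,u,\qquad \kappa\nabla^2v=(\omega-w+\gamma n)\,v, \tag{1}
$$

where

$$
\kappa=\frac{m_1g_{11}}{m_2g_{12}}>0,\qquad \gamma=\frac{g_{11}g_{22}}{g_{12}^2}\in[0,1),\qquad \omega=1-\frac{\mu_2}{g_{12}n_\infty}.
$$

The reduced energy $\mathcal E=2m_1E/n_\infty$ is the sum $\mathcal K+\mathcal V$ of

$$
\mathcal K=\int\big(|\nabla u|^2+\kappa|\nabla v|^2\big),\qquad \mathcal V=\int\Big(\frac{w^2}2-wn+\frac\gamma2n^2\Big).
$$

We also define $\mathcal N=\int n=2m_1g_{12}N_2$ and $\mathcal M=\int w$. A dilation of both fields leaves $\mathcal K$ unchanged and multiplies $\mathcal V$ and $\mathcal N$ by the same factor.

The Townes profile $R$ is the positive radial decaying solution of $\nabla^2R+R^3=R$, which is unique [7]. Its norm is $\int R^2=2G_{\rm T}$ with $G_{\rm T}=5.85\ldots$, and the threshold of [2,3] is

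$$
N_{\rm T}=\frac{G_{\rm T}}{m_2\,(g_{12}^2/g_{11}-g_{22})},\qquad\text{that is,}\qquad \mathcal N_{\rm T}=\frac{2\kappa G_{\rm T}}{1-\gamma}.
$$

### 1.2. Classification of the nodeless states

We call *nodeless state* a classical solution of (1) with $u>0$, $v>0$, $(u,v)\to(1,0)$ at infinity and $\mathcal N<\infty$. We assume no symmetry and no minimizing property.

Up to constant phases, this covers all localized complex solutions with finite energy and no zeros. Indeed, the phase $\vartheta$ of either field obeys $\nabla\cdot(|\phi|^2\nabla\vartheta)=0$. Multiply this equation by $\arctan\vartheta$ and by a cutoff at radius $\ell$. In 2D the gradient of the cutoff has an $L^2$ norm independent of $\ell$, so the limit $\ell\to\infty$ gives $\nabla\vartheta=0$.

**Theorem.** *For all masses and all couplings as above:*

*(i) There is no nodeless state for $N_2\le N_{\rm T}$. For each $N_2>N_{\rm T}$ there is exactly one, up to translations. It is the only minimizer of $E$ at this atom number, up to translations and constant phases.*

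*(ii) The second variation of the energy at fixed $N_2$ is non-negative and vanishes only along these symmetries.*

*(iii) The centered state and $\mu_2$ are real-analytic functions of $N_2\in(N_{\rm T},\infty)$, with ${\rm d}\mu_2/{\rm d}N_2<0$. There is exactly one nodeless state for each $\mu_2$ with*

$$
\sqrt{g_{11}g_{22}}\;n_\infty<\mu_2<g_{12}\,n_\infty ,
$$

*and none for other values of $\mu_2$.*

*(iv) If $N_{\rm d}=\int(n_\infty-n_1)$ is the number of atoms missing from the bath, then*

$$
E=-\frac{n_\infty}{8m_1}\int|\nabla\ln n_1|^2\,{\rm d}^2r=n_\infty\,(g_{11}N_{\rm d}-g_{12}N_2).
$$

### 1.3. Shape of a nodeless state

We first show that any nodeless state is a radial bump sitting in a radial dip.

**Signs.** At a maximum of $u$ with $u\ge1$, equation (1) would give $\nabla^2u>0$. Hence $0<u<1$.

Suppose that $\omega\le0$, so that $\kappa\nabla^2v\le\gamma v^3$. Choose $c>0$ with $\gamma c^2<\kappa$ and $c<v$ on the circle $r=1$. At a positive maximum of $c/r-v$ in $r>1$, we would have

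$$
\kappa\nabla^2(c/r-v)\ge\kappa c/r^3-\gamma v^3>0,
$$

which is impossible. Thus $v\ge c/r$ for $r>1$, in contradiction with $\mathcal N<\infty$. We conclude that $\omega>0$.

**Decay.** The function $z=1-u$ obeys $-\nabla^2z+u(1+u)z=uv^2$. By the comparison principle, $v$ and then $z$ decay exponentially. By interior elliptic estimates, so do their derivatives. Harnack's inequality shows in addition that $|\nabla v|/v$ is bounded.

**Symmetry.** We use moving planes, a standard method for cooperative systems [8]. A superscript $t$ denotes reflection in the line $x=t$. In the half-plane $x>t$, the differences $A=z-z^t$ and $B=v-v^t$ satisfy

$$
-\nabla^2A+b_1A=u^t(v+v^t)B,\qquad -\kappa\nabla^2B+b_2B=(u+u^t)v^tA .
$$

The coefficients $b_1,b_2$ are bounded. One has $b_2\ge\omega-w$ everywhere, and $b_1\ge3u^2-1$ wherever $A>0$. Multiplying by the positive parts $A_+$ and $B_+$ gives

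$$
\int_{x>t}\Big[|\nabla A_+|^2+\kappa|\nabla B_+|^2+(3u^2-1)A_+^2+(\omega-w)B_+^2-4vA_+B_+\Big]\le0 .
$$

Outside a fixed disk, the last three terms form a uniformly positive quadratic form. Hölder's and Sobolev's inequalities then force $A_+=B_+=0$ whenever the part of the disk where $A>0$ or $B>0$ has a small enough area. This is the case for large $t$.

As long as $A,B\le0$, the strong maximum principle shows that either both vanish identically or both are strictly negative. In the second case, the small-area criterion allows us to lower $t$ further. Since $v$ is positive and decays, the process must stop, and it does so on a common axis of symmetry. Beyond this axis, Hopf's lemma gives $\partial_xz<0$ and $\partial_xv<0$.

The direction $x$ was arbitrary. After a translation, $u$ and $v$ are therefore radial, with $u'>0>v'$ for $r>0$.

### 1.4. An exact expression for the energy

Dividing the first equation in (1) by $u$ and integrating, we find

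$$
\mathcal N-\mathcal M=\mathcal I,\qquad \mathcal I\equiv\int|\nabla\ln u|^2>0 . \tag{2}
$$

The stationarity of $\mathcal E+\omega\mathcal N$ under dilations gives

$$
\mathcal V=-\omega\mathcal N . \tag{3}
$$

Finally, we multiply the two equations by $u$ and $v$, integrate and add. This yields $\mathcal K=-\mathcal I-2\mathcal V-\omega\mathcal N=-\mathcal I-\mathcal V$, so that

$$
\mathcal E=-\mathcal I=\mathcal M-\mathcal N<0 . \tag{4}
$$

This is statement (iv).

### 1.5. The Townes threshold

Weinstein's inequality [9] states that $G_{\rm T}\int|v|^4\le\int|v|^2\int|\nabla v|^2$, with equality for $R$. Writing $\mathcal V=\frac12\int(w-n)^2-\frac{1-\gamma}2\int n^2$, we get for any fields

$$
\mathcal E\ge\int|\nabla u|^2+\frac12\int(w-n)^2-\kappa\Big(\frac{\mathcal N}{\mathcal N_{\rm T}}-1\Big)\int|\nabla v|^2 . \tag{5}
$$

Together with (4), this excludes nodeless states for $\mathcal N\le\mathcal N_{\rm T}$.

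Now let $\mathcal N>\mathcal N_{\rm T}$, and let $e(\mathcal N)$ be the infimum of $\mathcal E$ at this norm. The trial fields $v\propto\lambda R(\lambda r)$ and $u=\sqrt{1-v^2}$ have energy $-C\lambda^2+O(\lambda^4)$ with $C>0$. Hence $e(\mathcal N)<0$.

The energy does not increase when we replace $(u,v)$ by $(\min(|u|,1),|v|)$. Nor does it increase when we then replace $z$ and $v$ by their symmetric decreasing rearrangements, by the Pólya–Szegő and Hardy–Littlewood inequalities. For such fields, $0\le z\le w\le1$ and $\mathcal E\ge\mathcal K+\frac12\int w^2-\mathcal N$. We can thus choose a radial minimizing sequence with $z$ and $v$ bounded in $H^1$.

The embedding of radial $H^1$ functions in $L^4$ is compact, so $\int wn$ converges along a subsequence. The other terms are weakly lower semicontinuous. The limit therefore has energy at most $e(\mathcal N)<0$ and norm at most $\mathcal N$. It has $\mathcal V<0$, so if its norm were smaller than $\mathcal N$, a dilation would bring the energy below $e(\mathcal N)$. A minimizer thus exists.

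For any minimizer $(u,v)$, the pair $(|u|,|v|)$ is also a minimizer and solves (1). Elliptic regularity and the strong maximum principle make this pair a nodeless state. The equality of the two kinetic energies then forces the phases to be constant. To complete (i), it remains to prove that two nodeless states with the same $\mathcal N$ coincide.

## 2. A hidden convexity

### 2.1. Reminder on height functions

Let $f>0$ be radial, integrable and of class $C^1$, with $f'(r)<0$ for $r>0$. We regard $f$ as a function of the area $a=\pi r^2$, and a subscript $a$ denotes a derivative. The mass lying above the level $f(a)$ is

$$
s(a)=\int_0^af\,{\rm d}a'-af(a),\qquad {\rm d}s=a|f_a|\,{\rm d}a . \tag{6}
$$

It increases from $0$ to $M=\int f$. The height function $h$ is defined by $h(s(a))=f(a)$, and it satisfies

$$
p\equiv-h'(s)=\frac1a,\qquad q\equiv h''(s)=\frac1{a^3|f_a|}.
$$

We set $h=p=q=0$ for $s\ge M$. The function $p$ is then non-increasing and locally absolutely continuous on $(0,\infty)$, and its integral $f(0)$ is finite. In [6] the mass is counted from the bottom. Counting it from the top will let us compare profiles with different masses.

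We apply this construction to the dip $f_1=w$ and to the bump $f_2=n$. The layer-cake formula gives

$$
\frac12\int f_j^2=\int_0^\infty s\,p_j\,{\rm d}s,\qquad \int wn=\iint\min\big(p_1(s_1),p_2(s_2)\big)\,{\rm d}s_1{\rm d}s_2 . \tag{7}
$$

Set $\varphi_1=u$, $\varphi_2=v$ and $y_j=\varphi_j^2$, so that $y_1=1-h_1$ and $y_2=h_2$. Since $|\nabla f|^2=4\pi af_a^2$, we also have

$$
\int|\nabla\varphi_j|^2=\int_0^{M_j}k_j\,{\rm d}s,\qquad k_j=\pi\frac{p_j^3}{y_jq_j}=2\pi\frac{|\partial_a\varphi_j|}{\varphi_j}, \tag{8}
$$

with $M_1=\mathcal M$ and $M_2=\mathcal N$.

Every term of the energy is convex in $(h_1,h_2)$. The self-interactions are linear, the coupling is minus a minimum, and $p^3/(yq)$ is convex for positive arguments. We now turn this observation into an explicit lower bound.

### 2.2. A lower bound on the kinetic energies

Fix a nodeless state $(u,v)$. We call $(\tilde u,\tilde v)$ a *competitor* if it is a pair of positive functions with finite energy, if $\tilde w$ and $\tilde n$ are profiles as in §2.1, and if $\int\tilde n=\mathcal N$. We impose nothing on $\int\tilde w$. Quantities without a tilde refer to the fixed state.

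For one component and for $0<s<M_j$, let

$$
X=\tilde p/p,\qquad Y=\tilde y/y,\qquad Z=\tilde q/q ,
$$

all evaluated at the same $s$. Then

$$
\tilde k=k\,\frac{X^3}{YZ}\ \ge\ k\,(3X-Y-Z)+k\,\big(\sqrt X-\sqrt Y\big)^2 . \tag{9}
$$

To see this, note first that $X^3/(YZ)+Z\ge2X^{3/2}Y^{-1/2}$. With $\tau=\sqrt{X/Y}$, one then has

$$
2X^{3/2}Y^{-1/2}-3X+Y=Y(\tau-1)^2(2\tau+1)\ge Y(\tau-1)^2 .
$$

The competitor's dip may have a smaller mass than $\mathcal M$. For $s\ge\int\tilde w$ we set $\tilde k=0$; there $X=Z=0$ and both sides of the inequality vanish.

We now write the integral of $k(3X-Y-Z)$ in terms of $\tilde p$ alone. Let $\epsilon_1=+1$ and $\epsilon_2=-1$ be the signs of $\partial_a\varphi_j$, and define

$$
\rho=\frac kq=4\pi a^3\varphi_a^2,\qquad I=\int_0^s\frac ky\,{\rm d}s'=4\pi\int_0^a\frac{a'\varphi_a^2}{\varphi^2}\,{\rm d}a' .
$$

Using ${\rm d}s=2\epsilon a\varphi\varphi_a\,{\rm d}a$, we find

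$$
\frac{{\rm d}\rho}{{\rm d}s}=3ak+4\pi\epsilon\,a^2\frac{\varphi_{aa}}\varphi . \tag{10}
$$

The function $\rho$ vanishes at both ends of $(0,M_j)$, and $I_1$ tends to $\mathcal I$ as $s\to\mathcal M$. Since $\tilde q=-\tilde p'$ and $\tilde h(s)=\int_s^\infty\tilde p$, Fubini's theorem gives

$$
\int_0^{M_j}kX\,{\rm d}s=\int_0^{M_j}ak\,\tilde p\,{\rm d}s,\qquad \int_0^{M_j}kZ\,{\rm d}s=\int_0^{M_j}\frac{{\rm d}\rho}{{\rm d}s}\,\tilde p\,{\rm d}s,
$$

$$
\int_0^{\mathcal M}k_1Y_1\,{\rm d}s=\mathcal I-\int_0^{\mathcal M}I_1\tilde p_1\,{\rm d}s-\mathcal I\int_{\mathcal M}^\infty\tilde p_1\,{\rm d}s,\qquad \int_0^{\mathcal N}k_2Y_2\,{\rm d}s=\int_0^{\mathcal N}I_2\tilde p_2\,{\rm d}s .
$$

All these integrals converge absolutely. Near $s=0$, the functions $ak$, $I$ and ${\rm d}\rho/{\rm d}s$ are bounded and $\tilde p$ is integrable. Near $s=M_j$ they are $O(a)$, while $\tilde p$ is bounded and ${\rm d}s/{\rm d}a$ decays exponentially in $r$.

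By (10), the total coefficient of $\tilde p_j$ on $(0,M_j)$ is $\epsilon_j\,(I-4\pi a^2\varphi_{aa}/\varphi)$. This combination is fixed by the Gross–Pitaevskii equations. Indeed, set $F=\nabla^2\varphi/\varphi=4\pi(a\varphi_a)_a/\varphi$. An integration by parts shows that

$$
I-4\pi a^2\frac{\varphi_{aa}}\varphi=\int_0^aF\,{\rm d}a'-aF(a).
$$

The right-hand side is the linear operation (6), which sends constants to zero. Inserting (1), we obtain

$$
I_1-4\pi a^2\frac{u_{aa}}u=s_2(a)-s_1(a),\qquad \kappa\Big(I_2-4\pi a^2\frac{v_{aa}}v\Big)=\gamma s_2(a)-s_1(a). \tag{11}
$$

The chemical potential has dropped out.

The curve $a\mapsto(s_1(a),s_2(a))$ increases from $(0,0)$ to $(\mathcal M,\mathcal N)$. We write it as $s_2=\sigma_2(s_1)$, or as $s_1=\sigma_1(s_2)$. We extend $\sigma_2$ by $\sigma_2(s)=\mathcal N$ for $s\ge\mathcal M$. In this last range the coefficient of $\tilde p_1$ is $\mathcal I$, and (2) gives

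$$
\mathcal I=\mathcal N-\mathcal M\ge\sigma_2(s)-s .
$$

This is the step that allows the two dips to have different masses.

We integrate (9) and discard the competitor's kinetic energy in $s>\mathcal M$, which is non-negative. The result is

$$
\int|\nabla\tilde u|^2\ge-\mathcal I+\mathcal D+\int_0^\infty(\sigma_2-s)\,\tilde p_1\,{\rm d}s, \tag{12}
$$

$$
\kappa\int|\nabla\tilde v|^2\ge\int_0^{\mathcal N}(\sigma_1-\gamma s)\,\tilde p_2\,{\rm d}s, \tag{13}
$$

where

$$
\mathcal D=\int_0^{\mathcal M}k_1\big(\sqrt{X_1}-\sqrt{Y_1}\big)^2\,{\rm d}s\ge0 .
$$

### 2.3. Uniqueness

In the coupling integral (7), we bound the minimum by $\tilde p_1$ where $s_2<\sigma_2(s_1)$, and by $\tilde p_2$ elsewhere. This gives

$$
\int\tilde w\tilde n\le\int_0^\infty\sigma_2\,\tilde p_1\,{\rm d}s+\int_0^{\mathcal N}\sigma_1\,\tilde p_2\,{\rm d}s . \tag{14}
$$

Now add (12), (13) and the two self-interaction terms given by (7), and subtract (14). Every integral of $\tilde p_1$ and $\tilde p_2$ cancels. Since $-\mathcal I=\mathcal E[u,v]$, we arrive at the central inequality

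$$
\boxed{\ \mathcal E[\tilde u,\tilde v]\ \ge\ \mathcal E[u,v]+\mathcal D\ } \tag{15}
$$

for every nodeless state and every competitor.

Consider two centered nodeless states with the same $\mathcal N$. By §1.3, each is a competitor for the other. Applying (15) in both directions shows that their energies are equal and that $\mathcal D=0$. By (4), their dips then have the same mass $\mathcal M$.

The condition $X_1=Y_1$ reads $\tilde y_1'/\tilde y_1=y_1'/y_1$ on $(0,\mathcal M)$. Both $y_1$ and $\tilde y_1$ tend to $1$ as $s\to\mathcal M$, so they coincide. The height function determines the profile, hence $\tilde u=u$. The first equation in (1) then gives $\tilde v=v$, and the second gives $\tilde\omega=\omega$. This completes the proof of (i).

### 2.4. Comparison with other uniqueness results

The height function and the idea of deriving uniqueness from convexity in $h$ are due to Delgadino, Yan and Yao [6], who treated a single density with nonlinear diffusion and an attractive kernel. Delgadino and Vaughan extended this approach to Sobolev seminorms [10]. Jiang, Zeng and Zhou recently used it for fractional Schrödinger equations on the line [11]. The ingredients specific to our problem are the joint treatment of the bump and the dip, the kinetic term of a non-vanishing background, and the use of (2) to remove the constraint on the bath.

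The closest rigorous result that we know for a coupled system is that of Chen and Wang [12]. They prove uniqueness and nondegeneracy at fixed frequency for a quadratic Schrödinger system. In 2D, that system is the approximation of (1) in which $g_{22}=0$ and the bath responds linearly, so it does not describe the droplet regime. For a single field with two competing powers, the monotonicity of the norm along the branch is studied in [13,14]. Those scalar results do not apply to (1).

The dimension matters. In dimension $d$, the integrand in (8) becomes proportional to $p^{2+2/d}/(yq)$, which is convex if and only if $d\le2$.

## 3. From the soliton to the droplet

### 3.1. Absence of soft modes

Let $U=(u,v)$. For a real perturbation $\chi=(\chi_1,\chi_2)$, the second-order term of $\mathcal E+\omega\mathcal N$ is $Q[\chi]=\langle\chi,L\chi\rangle$, with

$$
L=\begin{pmatrix}-\nabla^2+3u^2+v^2-1&2uv\\ 2uv&-\kappa\nabla^2+\omega-w+3\gamma v^2\end{pmatrix}.
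$$

The constraint on the atom number is $\int v\chi_2=0$.

**Radial perturbations.** Take first $\chi$ radial, smooth, compactly supported and constant near the origin, with $\int v\chi_2=0$. For small $t$, the pair

$$
\tilde u=u+t\chi_1,\qquad \tilde v=c_t\,(v+t\chi_2)
$$

is a competitor, where $c_t=1+O(t^2)$ restores the norm. Its energy is $\mathcal E[u,v]+t^2Q[\chi]+o(t^2)$.

Let $\eta$ be the first-order change of $w$, averaged over a disk:

$$
\eta(a)=-\frac2a\int_0^au\chi_1\,{\rm d}a' .
$$

From (6), $\tilde s_1(a)=s_1(a)-ta^2\eta_a+O(t^2)$. At fixed $s$, the area therefore changes by $ta\eta_a/|w_a|$ and the height by $t\eta$, to first order. This means

$$
X_1=1-t\,\frac{\eta_a}{(u^2)_a}+O(t^2),\qquad Y_1=1-t\,\frac\eta{u^2}+O(t^2).
$$

We divide (15) by $t^2$ and apply Fatou's lemma, which gives

$$
Q[\chi]\ge\frac\pi4\int_0^\infty a\,u^2\Big[\partial_a\Big(\frac\eta{u^2}\Big)\Big]^2{\rm d}a . \tag{16}
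$$

Our test functions are dense among the radial $H^1$ perturbations that satisfy the constraint. The right-hand side of (16) is lower semicontinuous in $H^1$, so (16) holds for all such perturbations.

Suppose that $Q[\chi]=0$. Then $\eta/u^2$ is constant. Since $|\eta|\le2\|\chi_1\|_2/\sqrt a$, this constant is zero, and $\chi_1=0$. Moreover, $\chi$ minimizes $Q$ under the constraint, so $L\chi$ is a multiple of $(0,v)$. The first component of this relation gives $uv\chi_2=0$. Thus $Q$ is strictly positive on non-zero radial perturbations at fixed $\mathcal N$.

**Other perturbations.** In the sector of angular momentum $m\ge1$, we write the radial parts as $(u'\zeta_1,v'\zeta_2)$. Using the radial derivative of (1), we find that $Q$ is a positive multiple of

$$
\int\Big[u'^2\zeta_1'^2+\kappa v'^2\zeta_2'^2+2uvu'|v'|(\zeta_1-\zeta_2)^2+\frac{m^2-1}{r^2}\big(u'^2\zeta_1^2+\kappa v'^2\zeta_2^2\big)\Big].
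$$

This identity holds for functions compactly supported away from the origin, and it extends as a lower bound by density. The expression vanishes only when $m=1$ and $\zeta_1=\zeta_2$ is constant, which is a translation.

Finally, an imaginary perturbation ${\rm i}(u\vartheta_1,v\vartheta_2)$ contributes $\int(u^2|\nabla\vartheta_1|^2+\kappa v^2|\nabla\vartheta_2|^2)$. This vanishes only for constant phases, and (ii) is proved.

### 3.2. Variation of the chemical potential

We regard (1) and the condition $\int v^2=\mathcal N$ as a polynomial equation for $(z,v,\omega)\in H^2_{\rm rad}\times H^2_{\rm rad}\times\mathbb R$. Its differential is a compact perturbation of ${\rm diag}(-\nabla^2+2,\,-\kappa\nabla^2+\omega,\,1)$, so it is Fredholm of index zero.

An element $(\chi,\beta)$ of its kernel satisfies $L\chi=-\beta(0,v)$ and $\int v\chi_2=0$. Then $Q[\chi]=0$, so that $\chi=0$ and $\beta=0$ by §3.1. The analytic implicit function theorem thus provides a local analytic curve of solutions, parametrized by $\mathcal N$.

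These solutions are uniformly close to $U$. Their first component is therefore positive everywhere, and their second component is positive on a large disk. Outside this disk we have $\omega-w>0$, and the maximum principle gives $v>0$ there as well. They are thus nodeless states. By uniqueness, the whole family is analytic.

Let a dot denote ${\rm d}/{\rm d}\mathcal N$, and let $S=r\,\partial_rU$. Differentiating (1) with respect to $\mathcal N$ and to a dilation, we get

$$
L\dot U=-\dot\omega\,(0,v),\qquad LS=-2\,(\nabla^2u,\kappa\nabla^2v).
$$

We also have $\int v\dot v=\frac12$ and $\int vS_2=-\mathcal N$. In two dimensions $\int ru'\,\nabla^2u=\int rv'\,\nabla^2v=0$, so $Q[S]=0$.

The combination $\chi=\dot U+S/(2\mathcal N)$ therefore satisfies the constraint, and

$$
Q[\chi]=-\frac{\dot\omega}2+\dot\omega=\frac{\dot\omega}2 .
$$

Hence $\dot\omega\ge0$. If $\dot\omega$ were zero, we would have $\chi=0$ and then $LS=0$. This would make $v$ harmonic, which is impossible. We conclude that $\dot\omega>0$, that is, ${\rm d}\mu_2/{\rm d}N_2<0$.

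### 3.3. The two ends of the branch

**The soliton end.** Let $\mathcal N\to\mathcal N_{\rm T}^+$. The second equation in (1) gives

$$
\kappa\int|\nabla v|^2+\omega\mathcal N\le\int wn<\mathcal N . \tag{17}
$$

Thus $\|\nabla v\|_2$ stays bounded, and so does $\|n\|_2$ by Weinstein's inequality. From (4) and (5) we get $\|\nabla u\|_2\to0$.

Nash's inequality in the plane reads $\|w\|_2^2\le C\|w\|_1\|\nabla w\|_2$. Since $\|w\|_1=\mathcal M<\mathcal N$ and $|\nabla w|\le2|\nabla u|$, it shows that $\|w\|_2\to0$. By (17), $\omega\mathcal N\le\|w\|_2\|n\|_2$, so $\omega\to0$.

The condition $\mathcal E<0$ also implies

$$
G_{\rm T}\int v^4>\frac{\mathcal N_{\rm T}}{\mathcal N}\int v^2\int|\nabla v|^2 .
$$

The profiles $v$ therefore form a radial optimizing family for Weinstein's inequality. Once their amplitude and width are normalized, they converge in $H^1$ to the Townes profile [7,9].

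**The droplet end.** Equation (3) can be rewritten as

$$
(1-\sqrt\gamma-\omega)\,\mathcal N=\int\Big[\frac12(w-\sqrt\gamma\,n)^2+(1-\sqrt\gamma)\,u^2n\Big]>0 , \tag{18}
$$

so that $\omega<1-\sqrt\gamma$. On the other hand, $\omega\mathcal N=\mathcal K-e(\mathcal N)>-e(\mathcal N)$.

Dilating any fixed pair of fields, with values $\mathcal K_0$, $\mathcal V_0$ and $\mathcal N_0$, gives $e(\mathcal N)\le\mathcal K_0+\mathcal V_0\,\mathcal N/\mathcal N_0$. For a smoothed disk in which $w=1$ and $n=\bar n$, the ratio $\mathcal V_0/\mathcal N_0$ can be made arbitrarily close to

$$
\frac1{2\bar n}-1+\frac{\gamma\bar n}2 .
$$

The infimum of this expression over $\bar n$ is $-(1-\sqrt\gamma)$. Hence $\omega\to1-\sqrt\gamma$ as $\mathcal N\to\infty$.

The right-hand side of (18) is then $o(\mathcal N)$. In this integrated sense the two fluids separate completely. For $g_{22}>0$, the minority density takes the value $n_\infty\sqrt{g_{11}/g_{22}}$ imposed by the pressure of the bath.

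The map $\mathcal N\mapsto\omega$ is thus an increasing bijection from $(\mathcal N_{\rm T},\infty)$ onto $(0,1-\sqrt\gamma)$. This proves (iii) and completes the proof of the theorem.

## 4. Conclusions and outlook

We have classified the nodeless localized states of a non-miscible planar Bose mixture at the mean-field level. Either the atom number or the chemical potential determines the state. No choice of masses or of repulsive couplings produces a metastable nodeless state or a first-order transition between the soliton and the droplet.

The theorem also gives a relation that can be tested on density images. Since ${\rm d}\mathcal E/{\rm d}\mathcal N=-\omega$ along the branch, equation (4) implies

$$
\frac{{\rm d}N_{\rm d}}{{\rm d}N_2}=\frac{\mu_2}{\mu_1}.
$$

The number of bath atoms expelled by each added minority atom therefore decreases strictly along the crossover, from $g_{12}/g_{11}$ to $\sqrt{g_{22}/g_{11}}$.

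Our stability statements are energetic, and we have not treated the time-dependent problem. States with nodes or vortices, moving states and beyond-mean-field corrections also lie outside the theorem. A natural next question is whether the lower bound (16) can be used to control the breathing mode studied in [3].
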